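# Uniform A(α)-Stability of Extrapolated Implicit Euler Methods of Arbitrary Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Richardson extrapolation of the implicit and linearly implicit Euler methods, whose stability angles have so far been computed one method at a time. We prove that for every order $k$ and every step number sequence the method is A(α)-stable with $\cos\alpha\le\min\{1/4,3/k\}$. Thus the angle always exceeds 75° and tends to 90° as the order grows. The rate $1/k$ is sharp, and we find the exact asymptotic constant for the harmonic sequence. All the stability functions are bounded by one constant on the whole half-plane. For linear evolution equations in Hilbert space we deduce stability under arbitrary changes of step size and order, and error estimates for nonsmooth data that decay exponentially in the order.

## 1. Introduction

### 1.1. The method and the problem

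Consider a stiff initial value problem and a step size $\tau$. Let $U(n)$ be the result of $n$ implicit Euler steps of length $\tau/n$. Given integers $1\le n_1<\dots<n_k$, we interpolate the values $U(n_j)$ by a polynomial in $h=1/n$ and evaluate it at $h=0$. This gives the method of order $k$
$$
\sum_{j=1}^k\gamma_jU(n_j),\qquad \gamma_j=\prod_{i\ne j}\frac{n_j}{n_j-n_i},
$$
whose result is the starting value for the next step. Every entry of the extrapolation table of every step number sequence has this form. The linearly implicit version coincides with it on linear autonomous problems, and underlies the codes SEULEX and LIMEX [3, 7] and recent parallel solvers [14].

For the test equation $u'+\lambda u=0$ and $w=\tau\lambda$, the stability function is
$$
R(w)=\sum_{j=1}^k\gamma_j\Big(1+\frac w{n_j}\Big)^{-n_j}.\tag{1.1}
$$
Let $\Sigma_\theta=\{w:|\arg w|\le\theta\}\cup\{0\}$. The method is A(θ)-stable if $|R|\le1$ on $\Sigma_\theta$, and A-stable if this holds for $\theta=\pi/2$. Its *stability angle* $\alpha$ is the largest such $\theta\le\pi/2$.

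The main attraction of extrapolation is that the order can be raised at will. This leads to a basic question: are these methods A(α)-stable for all orders, with an angle bounded away from zero? The difficulty is cancellation. The weights alternate in sign, and for the harmonic sequence $n_j=j$ the last one is $k^k/k!$. Termwise estimates of (1.1) therefore do not even show that $|R|\le 1$ on the positive real axis.

### 1.2. Review of existing results

Hairer and Wanner [7, Section IV.9] list numerically computed angles for the first rows of the harmonic table. The entries of orders one and two are A-stable, and the others have angles slightly below 90°; see also Deuflhard [3]. Zlatev, Faragó and Havasi [15] analyze a single extrapolation of the θ-method, which includes the case $(n_1,n_2)=(1,2)$. Constantinescu and Sandu [1] study the linear stability of implicit–explicit variants. Fekete and Lóczi [4] treat repeated *global* extrapolation of multistep methods. There the extrapolated value is not fed back, so cancellation in (1.1) plays no role. To our knowledge, no stability angle valid for all orders has been proved for (1.1), even for one fixed sequence.

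Convergence theory has a similar limitation. Nonsmooth data estimates for rational approximations of analytic semigroups are classical [13, Chapters 7 and 9], but they assume stability and their constants depend on the method. Recent bounds for extrapolated Chernoff approximations [8] concern a fixed depth and smooth vectors. For increasing order, Laurent [9] showed that extrapolation preserves the limit of every convergent sequence if and only if the ratios $n_{j+1}/n_j$ stay away from one. This excludes the harmonic sequence, whose columns were analyzed by Sidi [11].

### 1.3. Contributions and organization of the paper

Put $\sigma=(n_1^2+\dots+n_k^2)^{1/2}$, so that $\sigma^2\ge k^3/3$. Our main result, Theorem 3.1, is that every method (1.1) satisfies
$$
\cos\alpha\le\min\Big\{\frac14,\ \frac2{\sigma^{2/3}}\Big\}\le\min\Big\{\frac14,\ \frac3k\Big\}.\tag{1.2}
$$
This estimate has three features.

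- (a) It gives $\alpha>75.5^\circ$ with no condition on the order or the step numbers.
- (b) For any $\theta<\pi/2$, all but finitely many of the methods are A(θ)-stable.
- (c) The rate is optimal. For the harmonic sequence, $k(\pi/2-\alpha)$ converges to an explicit positive constant (Theorem 3.3).

We also show that $\sup_{\operatorname{Re}w\ge0}|R(w)|$ is bounded by an absolute constant (Theorem 3.2).

The proofs treat the Euler approximation as a bounded analytic function of $h$ on a half-plane, and replace the sum (1.1) by an integral over a vertical line. Writing an alternating sum as a contour integral is the classical device of Hermite, Nörlund and Rice [5]. On the imaginary axis the kernel of our integral is a characteristic function, so the integral is an inversion formula of Gil-Pelaez type [6].

Section 2 derives the representation, Section 3 contains the stability analysis, and Section 4 treats evolution equations. The letter $C$ denotes a constant that may change from line to line, but never depends on $k$ or on the $n_j$.

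## 2. Integral representation of the stability function

Throughout, $w\neq0$, $\operatorname{Re}w\ge0$, and
$$
w=x+iy=\rho e^{i\theta},\qquad c=\cos\theta,\qquad \beta=\operatorname{Re}\frac1w=\frac c\rho,\qquad E(w)=R(w)-e^{-w}.
$$

### 2.1. The Euler approximation as a function of the step size

Define
$$
f(h)=e^{-\psi(h)},\qquad \psi(h)=\frac{\log(1+hw)}h=\int_0^1\frac{dt}{w^{-1}+th}.
$$
These functions are analytic off the ray $\{-s/w:s\ge1\}$, and
$$f(0)=e^{-w},\qquad f(1/n)=(1+w/n)^{-n}.$$
For $\rho|h|<1$ we have $\psi(h)=w\sum_{l\ge0}(-hw)^l/(l+1)$. In particular,
$$
\big|\psi(h)-w+\tfrac12w^2h\big|\le\tfrac23\rho^3|h|^2\qquad\text{if }\rho|h|\le\tfrac12.\tag{2.1}
$$

**Lemma 2.1.** *Let $x>0$. Then*
$$
|f(h)|\le e^{-1/T(h)},\qquad T(h)=\frac2x+\frac{4|h|}{3c},\qquad\text{for }\operatorname{Re}h>-\beta,\tag{2.2}
$$
*and*
$$
|f(iu)|\le\exp\Big(-\frac x{1+\rho|u|}\Big)\qquad\text{for }u\in\mathbb R.\tag{2.3}
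$$

*Proof.* Let $s=\rho|h|$. We have $\operatorname{Re}(w^{-1}+th)\ge\beta(1-t)$, $|w^{-1}+th|\le(1+st)/\rho$ and $\beta\rho^2=x$. Hence
$$
\operatorname{Re}\psi(h)\ge x\int_0^1\frac{1-t}{(1+st)^2}\,dt=x\int_0^1\frac{t\,dt}{1+st}\ge\frac{x}{2+4s/3}=\frac1{T(h)}.
$$
The equality in the middle is an integration by parts, and the last inequality is Jensen's for the density $2t$. For $h=iu$ we have $\operatorname{Re}(w^{-1}+th)=\beta$, which gives $\operatorname{Re}\psi\ge x\int_0^1(1+st)^{-2}dt=x/(1+s)$. ∎

### 2.2. Contour formulas

Let
$$
Lg=\sum_{j=1}^k\gamma_j\,g(1/n_j),\qquad Q(h)=\prod_{j=1}^k\frac1{1-n_jh},
$$
so that $R(w)=Lf$.

**Lemma 2.2.** *Let $g$ be bounded and analytic for $\operatorname{Re}h>-b$, and let $0<b'<b$. Then*
$$
Lg=g(0)+\frac1{2\pi i}\int_{-b'-i\infty}^{-b'+i\infty}g(h)Q(h)\,\frac{dh}h\tag{2.4}
$$
*and*
$$
Lg=\frac{g(0)}2+\frac1{2\pi i}\,\mathrm{p.v.}\!\int_{\mathbb R}g(iu)Q(iu)\,\frac{du}u.\tag{2.5}
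$$

*Proof.* The function $Q(h)/h$ is $O(|h|^{-2})$ at infinity. It has residue $1$ at $0$ and residue $-\gamma_j$ at $1/n_j$. Closing the contour to the right gives (2.4). Now move the line to the imaginary axis. The small semicircle to the left of the origin contributes $-g(0)/2$, and (2.5) follows. ∎

Let $S$ be a sum of independent exponential random variables with means $n_1,\dots,n_k$. Then $Q(iu)=\mathbb E\,e^{iuS}$. The partial fraction expansion $Q(h)=\sum_j\gamma_j(1-n_jh)^{-1}$ gives the familiar formula
$$
\mathbb P(S>r)=\sum_{j=1}^k\gamma_je^{-r/n_j},\qquad r\ge0.\tag{2.6}
$$
For $\operatorname{Re}h\le0$, the quantity $|1-nh|$ increases with $n$ and is at least $(1+n^2|h|^2)^{1/2}$. Since $n_j\ge j$, it follows that
$$
|Q(h)|\le\prod_{j=1}^k|1-jh|^{-1}\le\prod_{j=1}^k(1+j^2|h|^2)^{-1/2},\qquad |Q(iu)|\le(1+\sigma^2u^2)^{-1/2}.\tag{2.7}
$$

### 2.3. Three bounds for the stability function

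The first bound is useful when $\rho$ is small compared with $k$.

**Lemma 2.3.** *For $x\ge0$, $\ |E(w)|\le(2\rho)^{k+1}e^{2\rho}/k!$.*

*Proof.* The error formula for polynomial interpolation and the Hermite–Genocchi formula give
$$
|E(w)|\le\frac1{n_1\cdots n_k}\,\max_{[0,1]}\frac{|f^{(k)}|}{k!}.
$$
Let $h_0\in[0,1]$ and $|h-h_0|\le1/(2\rho)$. For $0\le t\le1$ we have $|1+thw|\ge|1+th_0w|-\frac12\ge\frac12$. So $|\psi(h)|\le2\rho$ and $|f(h)-1|\le2\rho e^{2\rho}$. Cauchy's estimate and $n_1\cdots n_k\ge k!$ finish the proof. ∎

The second bound comes from the line $\operatorname{Re}h=-\beta$.

**Lemma 2.4.** *For $x>0$,*
$$
|E(w)|\le\frac1{2\pi}\int_{\mathbb R}e^{-1/T(h)}\,\frac{|Q(h)|}{|h|}\,du,\qquad h=-\beta+iu.
$$

*Proof.* Apply (2.4) to $f$, insert (2.2), and let $b'\uparrow\beta$ by dominated convergence. ∎

The third bound compares $R(w)$ with $e^{-w}$ times a probability.

**Lemma 2.5.** *For $x>0$,*
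$$
\big|R(w)-e^{-w}\,\mathbb P(S>y^2/2)\big|\le x^{3/2}e^{-2x/3}\Big(\frac{0.46}{(c\sigma)^{1/2}}+\frac{0.91}{c^{3/2}\sigma}\Big)+\frac{2(1-e^{-x})}{c\sigma}.
$$

*Proof.* Let $g(h)=f(h)-e^{-w-hy^2/2}$. By (2.6), the left-hand side equals $|Lg|$. Since $g(0)=0$, formula (2.5) gives
$$
|Lg|\le\frac1{2\pi}\int_{\mathbb R}|g(iu)|\,|Q(iu)|\,\frac{du}{|u|}.
$$

First let $\rho|u|\le\frac12$. By (2.3), both $\psi(iu)$ and $w+iuy^2/2$ have real part at least $2x/3$. By (2.1) and $|w^2+y^2|\le2x\rho$, they differ by at most $x\rho|u|+\rho^3u^2$. Therefore
$$
|g(iu)|\le e^{-2x/3}\big(x\rho|u|+\min\{2,\rho^3u^2\}\big).
$$
We use $|Q(iu)|\le(\sigma|u|)^{-1/2}$ for the first term and $|Q(iu)|\le(\sigma|u|)^{-1}$ for the second. This range then contributes at most
$$
\frac{e^{-2x/3}}\pi\Big(\int_0^{1/(2\rho)}\frac{x\rho\,du}{(\sigma u)^{1/2}}+\int_0^\infty\frac{\min\{2,\rho^3u^2\}}{\sigma u^2}\,du\Big)
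=\frac{e^{-2x/3}}\pi\Big(\sqrt2\,x\Big(\frac\rho\sigma\Big)^{1/2}+\frac{2\sqrt2\,\rho^{3/2}}\sigma\Big).
$$

Next let $\rho|u|\ge\frac12$. Then $1+\rho|u|\le3\rho|u|$, so (2.3) gives $|g(iu)|\le2e^{-c/(3|u|)}$. This range contributes at most
$$
\frac2{\pi\sigma}\int_{1/(2\rho)}^\infty e^{-c/(3u)}\frac{du}{u^2}=\frac{6}{\pi c\sigma}\big(1-e^{-2x/3}\big).
$$
Substituting $\rho=x/c$ and rounding the constants upwards proves the lemma. ∎

## 3. Stability analysis

The rational function $R$ has real coefficients, vanishes at infinity, and has poles only on the negative real axis. By the maximum principle, a bound for $|R|$ on the ray $\arg w=\theta$, $0<\theta\le\pi/2$, holds on all of $\Sigma_\theta$. We shall also use the elementary inequality
$$
xe^{-x/2}\le1-e^{-x},\qquad x\ge0.\tag{3.1}
$$

### 3.1. A lower bound for the stability angle

**Theorem 3.1.** *Let $1\le n_1<\dots<n_k$ be integers. Then the following statements hold.*

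- *(i) If $k\le2$, the method is A-stable.*
- *(ii) The method is A(θ)-stable for $\cos\theta=1/4$.*
- *(iii) If $2\sigma^{-2/3}<1/4$, the method is A(θ)-stable for $\cos\theta=2\sigma^{-2/3}$.*

*Consequently (1.2) holds.*

*Proof.* (i) The case $k=1$ is clear. For $k=2$, put $F(\nu)=(1+w/\nu)^{-\nu}$ for real $\nu>0$. Then $R(w)$ is the mean value over $[n_1,n_2]$ of
$$
(\nu F)'=F\cdot\big(1-\nu B(w/\nu)\big),\qquad B(p)=\int_0^p\frac{z\,dz}{(1+z)^2}.
$$
Let $w$ be imaginary and $\ell=\frac12\log(1+|w/\nu|^2)$. Then $|F|=e^{-\nu\ell}$ and $|B(w/\nu)|\le\ell$. Hence $|(\nu F)'|\le e^{-\nu\ell}(1+\nu\ell)\le1$.

(ii) By (i) we may assume $k\ge3$. Let $c=1/4$, so that $\beta=1/(16x)$ and $T(h)=2/x+16|h|/3$. It suffices to prove that $|E(w)|\le1-e^{-x}$.

On the line $h=-\beta+iu$, (2.7) gives $|Q(h)|\le Q_3(u):=\prod_{j=1}^3|1-jh|^{-1}$. Put
$$
I=\frac1{2\pi}\int_{\mathbb R}\frac{Q_3(u)}{|h|}\,du,\qquad K=\frac1{2\pi}\int_{\mathbb R}Q_3(u)\,du.
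$$
Hölder's inequality gives $\prod_{j=1}^3(1+j^2u^2)\ge(1+6^{2/3}u^2)^3$, and so
$$
K\le\frac1{6^{1/3}\pi}<0.176.
$$

To bound $I$, write
$$
\frac{Q_3(u)}{|h|}=\frac16\prod_{i=0}^3(a_i^2+u^2)^{-1/2},\qquad (a_0,a_1,a_2,a_3)=\big(\beta,\ \beta+\tfrac13,\ \beta+\tfrac12,\ \beta+1\big).
$$
We apply the Cauchy–Schwarz inequality with the pairs $(a_0,a_3)$ and $(a_1,a_2)$, and use
$$\frac1{2\pi}\int_{\mathbb R}\frac{du}{(a^2+u^2)(b^2+u^2)}=\frac1{2ab(a+b)}.$$
This yields
$$
I^{-2}\ge4\beta(1+\beta)(1+2\beta)^2(1+3\beta)(5+12\beta)\ge4\beta(5+52\beta+211\beta^2).
$$
Since $\beta=1/(16x)$ and $80x+13/x>64$, we obtain
$$
\frac Ix\le\frac8{(80x+52+13/x)^{1/2}}\le\min\Big\{\frac34,\ \frac4{(20x+13)^{1/2}}\Big\}.\tag{3.2}
$$

Next, for $0\le\lambda\le1$ and $T>0$ we have
$$
e^{-1/T}\le e^{-\lambda}(1-\lambda+\lambda^2T).
$$
Indeed, $e^{1/T-\lambda}\ge1-\lambda+1/T$, and $(1-\lambda+1/T)(1-\lambda+\lambda^2T)\ge1$ by the Cauchy–Schwarz inequality. Lemma 2.4 therefore gives
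$$
|E(w)|\le e^{-\lambda}\Big[\Big(1-\lambda+\frac{2\lambda^2}x\Big)I+\frac{16}3\lambda^2K\Big].
$$

For $x\le9/5$ we choose $\lambda=x/2$ and find
$$
|E(w)|\le xe^{-x/2}\Big(\frac Ix+0.235\,x\Big).
$$
If $x\le1$, the bracket is at most $0.985$ by (3.2). If $1\le x\le9/5$, it is at most $4(20x+13)^{-1/2}+0.235x$. This convex function is below $0.94$ at $x=1$ and below $0.995$ at $x=9/5$. In both cases (3.1) gives $|E(w)|\le1-e^{-x}$.

For $x\ge9/5$ we choose $\lambda=1$. Then (3.2) gives
$$
|E(w)|\le e^{-1}\Big(\frac87+0.94\Big)<0.8<1-e^{-9/5}\le1-e^{-x}.
$$

(iii) Let $c=2\sigma^{-2/3}<1/4$. Then $c^{3/2}\sigma=2\sqrt2$ and $c\sigma\ge4\sqrt2$. By (3.1),
$$
\frac{x^{3/2}e^{-2x/3}}{1-e^{-x}}\le x^{1/2}e^{-x/6}\le(3/e)^{1/2}<1.06.
$$
Lemma 2.5 now yields
$$
|R(w)|\le e^{-x}+\big[1.06\,(0.20+0.33)+0.36\big](1-e^{-x})\le1.
$$
Finally, $2\sigma^{-2/3}\le2\cdot3^{1/3}/k<3/k$, which gives (1.2). ∎

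### 3.2. A uniform bound on the half-plane

We use van der Corput's lemma in the following form [12, Section VIII.1]. If $\Phi$ is real and smooth, $|\Phi''|\ge\Lambda>0$ on an interval $J$, and $a\in C^1(J)$, then
$$
\Big|\int_Je^{i\Phi}a\,du\Big|\le C\Lambda^{-1/2}\Big(\max_J|a|+\int_J|a'|\,du\Big),
$$
where $C$ is an absolute constant.

**Theorem 3.2.** *There is an absolute constant $C_0$ such that every function (1.1) satisfies $|R(w)|\le C_0$ for $\operatorname{Re}w\ge0$.*

*Proof.* It suffices to consider $w=iy$ with $y>0$. For $y\le4$ the claim follows from Lemma 2.3, because $(2\rho)^k/k!\le e^{2\rho}$. So let $y>4$.

Apply (2.5) to $f$ with $w=x+iy$ and let $x\downarrow0$. By (2.1), (2.3) and dominated convergence, the formula remains valid in the limit. The limiting function satisfies
$$
f(iu)=e^{-i\varphi(u)},\quad\varphi(u)=\int_0^y\frac{dv}{1-uv}\quad\text{for }u<\frac1y,\qquad\qquad|f(iu)|=e^{-\pi/u}\quad\text{for }u>\frac1y.
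$$
The range $|u|>1$ contributes at most $1/\pi$, since $|Q(iu)|\le1/|u|$. On $|u|\le1$ we insert $Q(iu)=\mathbb E\,e^{iuS}$. The expectation and the principal value can be interchanged, because $(f(iu)-f(0))/u$ and the integrals $\int_a^b\sin(ru)\,du/u$ are bounded. It is thus enough to bound
$$
\mathrm{p.v.}\!\int_{-1}^1e^{iru}f(iu)\,\frac{du}u
$$
uniformly in $r\ge0$ and $y>4$. Put $\delta=y^{-3/2}<1/(2y)$. We split the interval into three parts.

On $|u|\le\delta$, (2.1) shows that replacing $f(iu)$ by $e^{-iy-iy^2u/2}$ changes the integral by at most $\int_{-\delta}^\delta y^3|u|\,du=1$. What remains is a sine integral, which is uniformly bounded.

On $1/(2y)\le u\le1$, taking absolute values gives the bound $\log2+\int_0^1e^{-\pi/u}\,du/u$.

The remaining set is $[-1,-\delta]\cup[\delta,1/(2y)]$. We divide it into intervals on which $U\le|u|\le2U$, where $U=2^l\delta\le1$ and $l\ge0$. On such an interval, with $M=\min\{y,1/(2U)\}$,
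$$
\varphi''(u)=\int_0^y\frac{2v^2\,dv}{(1-uv)^3}\ge\int_0^M\frac{v^2}4\,dv=\frac{M^3}{12}.
$$
Van der Corput's lemma with $\Phi=ru-\varphi(u)$ and $a=1/u$ bounds the contribution of this interval by
$$CU^{-1}M^{-3/2}\le C\big(\delta/U+U^{1/2}\big).$$
The sum of these bounds over $l$ is at most an absolute constant. ∎

### 3.3. The exact rate for the harmonic sequence

Let $\operatorname{erfc}z=\frac2{\sqrt\pi}\int_z^\infty e^{-t^2}dt$. With the principal branch of the square root, define
$$
\mu=\max_{s\in\mathbb R}\frac12\Big|\operatorname{erfc}\frac s{\sqrt{1+2i}}\Big|.
$$
The function being maximized tends to $0$ as $s\to+\infty$. With $a=(1+2i)^{-1/2}$ we also have
$$
\tfrac12\operatorname{erfc}(-as)=1-\frac{e^{-a^2s^2}}{2\sqrt\pi\,as}\big(1+O(s^{-2})\big),\qquad s\to+\infty.
$$
Since $a^2=(1-2i)/5$, the correction term tends to zero while rotating about the origin. Hence the maximum exists and $\mu>1$. Its numerical value, which is not needed below, is about $1.05$.

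**Theorem 3.3.** *Let $\alpha_k$ be the stability angle for $(n_1,\dots,n_k)=(1,\dots,k)$. Then*
$$
\lim_{k\to\infty}k\Big(\frac\pi2-\alpha_k\Big)=\log\mu>0.
$$
*In particular, these methods are not A-stable for large $k$.*

*Proof.* Put $N=k(k+1)/2$, and note that $\sigma^2\sim k^3/3$. We first show that for fixed $X,Y>0$, uniformly for $0<x\le X$ and $0\le y\le Yk$,
$$
e^wR(w)=\frac12\operatorname{erfc}\frac\xi{\sqrt{2b}}+o(1),\qquad\xi=\frac{y^2/2-N}\sigma,\quad b=1+\frac{2iy^3}{3\sigma^2}.\tag{3.3}
$$
Substituting $u=v/\sigma$ in (2.5) gives
$$
e^wR(w)=\frac12+\frac1{2\pi i}\,\mathrm{p.v.}\!\int_{\mathbb R}e^{w-\psi(iv/\sigma)}Q(iv/\sigma)\,\frac{dv}v.
$$
By (2.3) and (2.7), the range $|v|>V$ contributes at most $e^X/V$. Fix $V$ and let $|v|\le V$. We have $w^2=-y^2+O(k)$, $w^3=-iy^3+O(k^2)$ and $\rho^4/\sigma^3=O(k^{-1/2})$. Taylor expansion therefore yields
$$
\begin{aligned}
w-\psi(iv/\sigma)&=-\frac{iy^2v}{2\sigma}-\frac{iy^3v^2}{3\sigma^2}+O(k^{-1/2}|v|),\\
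\log Q(iv/\sigma)&=\frac{iNv}\sigma-\frac{v^2}2+O(k^{-1/2}|v|).
\end{aligned}
$$
So on $|v|\le V$ we may replace the integrand by $e^{-i\xi v-bv^2/2}/v$, at the cost of an error $o(1)$. The tail of this new integrand is uniformly small for large $V$, since $\operatorname{Re}b=1$. Moreover,
$$
\frac12+\frac1{2\pi i}\,\mathrm{p.v.}\!\int_{\mathbb R}e^{-i\xi v-bv^2/2}\,\frac{dv}v=\frac12\operatorname{erfc}\frac\xi{\sqrt{2b}}.
$$
Letting $k\to\infty$ and then $V\to\infty$ proves (3.3).

Now fix $d>0$ and consider the ray with $\cos\theta=d/k$. If $\xi$ stays bounded along a sequence of points on these rays, then $y^2=k^2+O(k^{3/2})$, and hence
$$
y/k\to1,\qquad x\to d,\qquad b\to1+2i.\tag{3.4}
$$

Suppose that $d<\log\mu$. Let $s_0$ be a maximizer in the definition of $\mu$, and choose $w$ on the ray with $\xi=\sqrt2\,s_0$. By (3.3) and (3.4), $|R(w)|\to e^{-d}\mu>1$. Thus $\cos\alpha_k>d/k$ for large $k$.

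Suppose that $d>\log\mu$. We have $c^{3/2}\sigma\to d^{3/2}/\sqrt3$ and $c\sigma\to\infty$. For large $k$, Lemma 2.5 gives on the whole ray
$$
|R(w)|\le e^{-x}+C_d\,x^{3/2}e^{-2x/3}+\tfrac12(1-e^{-x}).
$$
Hence there are $0<x_0<X$, depending only on $d$, such that $|R(w)|\le1$ for $x\notin[x_0,X]$.

Assume that for infinitely many $k$ there is a point on the ray with $|R(w)|>1$. These points satisfy $x_0\le x\le X$ and $y\le Xk/d$, so (3.3) applies. After passing to a subsequence, one of two cases occurs.

- The values $\xi$ are bounded. Then (3.4) gives $\limsup|R(w)|\le e^{-d}\mu<1$.
- We have $\xi\to\pm\infty$. Since $b$ is bounded and $\operatorname{Re}b=1$, the argument of $\sqrt b$ stays in a compact subset of $(-\pi/4,\pi/4)$. So the main term in (3.3) tends to $0$ or $1$, and $\limsup|R(w)|\le e^{-x_0}<1$.

Both cases contradict the assumption. Thus $\cos\alpha_k\le d/k$ for large $k$. We conclude that $k\cos\alpha_k\to\log\mu$, which is the assertion. ∎

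## 4. Error analysis for evolution equations with nonsmooth data

Let $A$ be an m-accretive operator on a complex Hilbert space $H$, and consider
$$
u'+Au=0,\qquad u(0)=v\in H.
$$
One step of the method multiplies the current value by $R(\tau A)$. We use two known inequalities for a rational function $g$ that is bounded on the set in question. The first is von Neumann's inequality [10],
$$
\|g(A)\|\le\sup_{\operatorname{Re}w\ge0}|g(w)|.\tag{4.1}
$$
The second is due to Crouzeix and Delyon [2]: if the numerical range of $A$ lies in $\Sigma_\omega$ with $\omega<\pi/2$, then
$$
\|g(A)\|\le\big(2+2/\sqrt3\big)\sup_{\Sigma_\omega}|g|.\tag{4.2}
$$
Approximating $e^{-tw}$ by $(1+tw/n)^{-n}$ extends (4.1) to $g(w)=E(w)/(1+w)$, and (4.2) to $g(w)=R(w)^m-e^{-mw}$. Indeed, in both cases the approximating functions converge uniformly on the relevant set, and the operators converge strongly.

**Theorem 4.1.** *The following statements hold.*

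- *(i) We have $\|R(\tau A)\|\le C_0$ for all methods and all $\tau>0$. For fixed $\tau$ and every $v\in H$, $R(\tau A)v\to e^{-\tau A}v$ as $k\to\infty$, whatever the step numbers.*
- *(ii) Let the numerical range of $A$ lie in $\Sigma_\omega$, $\omega<\pi/2$. Let $R_1,\dots,R_m$ be functions (1.1) of orders $k_l$ with $\min\{1/4,3/k_l\}\le\cos\omega$. Then for arbitrary $\tau_l>0$,*
$$
\|R_m(\tau_mA)\cdots R_1(\tau_1A)\|\le2+2/\sqrt3.
$$

*Proof.* The bound in (i) follows from Theorem 3.2 and (4.1). By Lemma 2.3, $E\to0$ uniformly on bounded subsets of the closed half-plane, and $|E|\le C_0+1$ everywhere on it. Thus $E(w)/(1+w)\to0$ uniformly, and (4.1) gives convergence for $v$ in the domain of $A$. The general case follows by density and the uniform bound. Assertion (ii) follows from (1.2) and (4.2). ∎

For $\omega\le75^\circ$, part (ii) places no restriction on the orders, the step numbers or the step sizes. Part (i) covers the harmonic sequence, although Laurent's condition fails for it. Our last result gives a rate that requires no regularity of $v$.

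**Theorem 4.2.** *Let the numerical range of $A$ lie in $\Sigma_\omega$, $\omega<\pi/2$. There are $k_0$, $C$ and $q\in(0,1)$, depending only on $\omega$, such that for every method of order $k\ge k_0$, all $\tau>0$, $m\ge1$ and $v\in H$,*
$$
\|R(\tau A)^mv-e^{-m\tau A}v\|\le C\min\{q,\,C/m\}^k\,\|v\|.
$$

*Proof.* By (4.2), it suffices to bound $|R(w)^m-e^{-mw}|$ for $w\in\Sigma_\omega$. Put $c_0=\cos\omega$, so that $c\ge c_0$ and $x\ge c_0\rho$.

First let $\rho\le k/20$. Lemma 2.3, $k!\ge(k/e)^k$ and $2e^{23/20}<10$ give
$$
|E(w)|\le2\rho\,(10\rho/k)^ke^{-x}.
$$
If $2^{1-k}\le c_0/2$, this implies $|R(w)|\le e^{-x}(1+x/2)\le e^{-x/2}$. Therefore
$$
\begin{aligned}
|R(w)^m-e^{-mw}|&\le m|E(w)|e^{-(m-1)x/2}\\
&\le\big(2m\rho\,e^{-mc_0\rho/4}\big)\Big(\frac{10\rho}k\,e^{-mc_0\rho/(4k)}\Big)^k
\le\frac8{c_0}\min\Big\{\frac12,\frac{40}{c_0m}\Big\}^k.
\end{aligned}
$$

Next let $\rho\ge k/20$. On the line in Lemma 2.4 we have $|h|\ge\beta=c^2/x$, and hence $T(h)\le4|h|/c_0^2$. With $a=c_0^2/8$, (2.7) bounds the integrand in that lemma by
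$$
\frac{e^{-a/|h|}}{|h|^2}\cdot\Big[e^{-a/|h|}\prod_{j=2}^k(1+j^2|h|^2)^{-1/2}\Big].
$$
The first factor is at most $\min\{a^{-2},u^{-2}\}$, which is integrable. If $|h|\le1/k$, the bracket is at most $e^{-ak}$. If $|h|>1/k$, at least $(k-1)/2$ indices $j\ge2$ satisfy $j|h|\ge1/2$, so the bracket is at most $(4/5)^{(k-1)/4}$.

Thus $|E(w)|\le Cq_1^k$ for some $q_1<1$ depending only on $\omega$. Also $|e^{-w}|\le e^{-c_0k/20}$. Hence there are $q\in(1/2,1)$ and $k_0$ such that $|R(w)|$ and $|e^{-w}|$ are at most $q^k$ for $k\ge k_0$. It follows that
$$|R(w)^m-e^{-mw}|\le2q^{mk}\le2\min\{q,C/m\}^k.$$
This completes the proof. ∎

**Remark 4.1.** Take $m=1$ and the harmonic sequence. Theorem 4.2 shows that a single step of any length has error at most $\varepsilon\|v\|$ with $k=O(\log(1/\varepsilon))$. The step requires $k$ independent implicit Euler runs with real step sizes. This statement concerns exact arithmetic, since rounding errors in the individual runs are still multiplied by the weights $\gamma_j$.

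## 5. Conclusions

We have shown that every extrapolated implicit Euler method is A(α)-stable with $\alpha>75^\circ$. The angle approaches 90° at the optimal rate $1/k$, and the stability functions are uniformly bounded on the half-plane. These facts give stability and nonsmooth data error estimates with constants independent of the order.

Two questions remain. First, the constant 75.5° is unlikely to be optimal: the computed angles in [7] exceed 89°, and we have not determined the smallest angle over all methods. By (1.2), only finitely many methods lie below any given angle less than 90°. Second, our argument does not cover the extrapolated trapezoidal and linearly implicit midpoint rules, because for them the analogue of $f$ is singular in the half-plane $\operatorname{Re}h>0$.
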